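# Nearly tight bounds on coresets for $k$-center in planar and minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $\varepsilon$-coreset for $k$-center is a subset of the clients that preserves, up to a factor of $1-\varepsilon$, the cost of every choice of $k$ centers. In planar graphs, coresets of size $(1/\varepsilon)^{2^{O(k)}}$ were constructed by Kluk et al. (2026), and coresets of size $O(k)^{\mathrm{poly}(1/\varepsilon)}$ by Bourneuf and Pilipczuk (SODA; 2025). We prove the upper bound $(k/\varepsilon)^{O(\min\{k,\,\varepsilon^{-2}\})}$, which removes one exponential from the dependence on $k$. A new lower bound shows that the exponent is optimal up to a constant factor whenever $k$ and $\varepsilon^{-2}$ are polynomially separated, and up to a logarithmic factor in all cases. For $K_h$-minor-free graphs, we show that the optimal size grows like a polynomial in $k$ of degree $\Theta_h(\varepsilon^{-(h-2)})$.

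The proofs adapt the cages introduced by Sokołowski for the study of half graphs. The main new ingredient is a lemma which uncrosses two families of shortest paths at only a polynomial loss.

## 1 Introduction

A common way of clustering a large data set is to replace it first by a small summary, on which every candidate solution has roughly its true cost. Such summaries are called coresets. For the $k$-center objective, the cost is decided by a single worst client, and in a general metric space it may be impossible to discard any client at all. It is therefore natural to ask how much can be saved when the metric comes from a sparse graph.

**Definition 1.** Let $G$ be a connected graph with positive edge lengths, and let $P\subseteq V(G)$ be a set of *clients*. For a non-empty set $X\subseteq V(G)$ of *centers*, let $\mathrm{cost}(P,X)=\max_{p\in P}\mathrm{dist}(p,X)$. A set $Q\subseteq P$ is an **$\varepsilon$-coreset for $k$-center** if
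$$\mathrm{cost}(Q,X)\ge(1-\varepsilon)\,\mathrm{cost}(P,X)\qquad\text{whenever }1\le |X|\le k.$$

Abbasi et al. [1] connected clustering to the scatter dimension of a metric space. Bourneuf and Pilipczuk [4] observed that this is a metric version of the order of semi-ladders, which Sokołowski [13] had bounded in powers of sparse graphs. For each proper minor-closed class, they constructed coresets of size $O(k)^{\mathrm{poly}(1/\varepsilon)}$.

This bound is exponential in $1/\varepsilon$ even for one center. Answering a question of de Berg and Theocharous [2], Kluk, Le, Nadara, Pilipczuk, Tierno and Vinayak [10] showed that in planar graphs a polynomial bound holds for $k=1$. For general $k$ they proved the following.

**Theorem 1 ([10]).** *Planar graphs admit $\varepsilon$-coresets for $k$-center of size $(1/\varepsilon)^{2^{O(k)}}$. For $d=\lceil 1/\varepsilon\rceil-2$, some planar instances require size $(2\lfloor d/k\rfloor+2)^k$ if $k\le d$, and size $(3\lfloor k/d\rfloor+1)^d$ if $d\le k$.*

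Two gaps remain. For fixed $k$, the optimal size is polynomial in $1/\varepsilon$, but the degree may be anywhere between $k$ and $2^{O(k)}$. For fixed $\varepsilon$, it is polynomial in $k$, with degree between $\Omega(1/\varepsilon)$ and $\mathrm{poly}(1/\varepsilon)$. What are the right degrees?

**Our results.** We show that the answers are $\Theta(k)$ and $\Theta(\varepsilon^{-2})$.

**Theorem 2.** *Let $k\ge1$ and $0<\varepsilon\le 1/8$. Put $\mu=\min\{k,\varepsilon^{-2}\}$ and $\nu=\max\{k,\varepsilon^{-2}\}$.*

1. *Every set of clients in a graph of Euler genus at most $g$ has an $\varepsilon$-coreset for $k$-center of size $(g+1)^{O(1)}\,\nu^{O(\mu)}$.*
2. *Some planar instances require size $(2\nu/\mu)^{\Omega(\mu)}$.*

For planar graphs, the two bounds agree up to the constant in the exponent whenever $\nu\ge\mu^{1+c}$ for a fixed $c>0$. In the remaining range, a factor of $O(\log(1/\varepsilon))$ in the exponent is left open. We also determine the degree in $k$ for other classes.

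**Theorem 3.** *Fix $\tau\ge1$, and let $k\geq 1$ and $0<\varepsilon\le1/8$.*

1. *Every set of clients in a $K_{\tau+2}$-minor-free graph has an $\varepsilon$-coreset for $k$-center of size $(k/\varepsilon)^{O_\tau(\varepsilon^{-\tau})}$.*
2. *If $k\ge\varepsilon^{-\tau}$, then some instances of treewidth at most $\tau$ require size $(2k\varepsilon^\tau)^{\Omega_\tau(\varepsilon^{-\tau})}$.*

Graphs of treewidth at most $\tau$ are $K_{\tau+2}$-minor-free, so both parts apply to both classes. Figure 1 lists some consequences.

| Class of graphs | Range | Previous upper bound | Optimal size |
|---|---|---|---|
| Planar | $k\le\varepsilon^{-3/2}$ | $(1/\varepsilon)^{2^{O(k)}}$ [10], $O(k)^{\mathrm{poly}(1/\varepsilon)}$ [4] | $(1/\varepsilon)^{\Theta(k)}$ |
| Planar | $k\ge\varepsilon^{-3}$ | $k^{\mathrm{poly}(1/\varepsilon)}$ [4] | $k^{\Theta(\varepsilon^{-2})}$ |
| Treewidth $\le\tau$ | $k\ge\varepsilon^{-(\tau+1)}$ | $k^{\mathrm{poly}_\tau(1/\varepsilon)}$ [4] | $k^{\Theta_\tau(\varepsilon^{-\tau})}$ |
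| $K_h$-minor-free | $k\ge\varepsilon^{-(h-1)}$ | $k^{\mathrm{poly}_h(1/\varepsilon)}$ [4] | $k^{\Theta_h(\varepsilon^{-(h-2)})}$ |

*Figure 1: Worst-case sizes of $\varepsilon$-coresets for $k$-center. The last column is proved in this work.*

Section 3 contains the lower bounds. They use the recursion from Sokołowski's construction of half graphs in graphs of bounded treewidth [13, Section 3.3]. A similar recursion appears in the work of Grohe et al. [7] on weak coloring numbers.

In Section 4 we reduce the upper bounds to a question about *comatchings*, which are families of clients none of which can be discarded. The reduction is due to Kluk et al. [10]. Their statement replaces $\varepsilon$ by $\varepsilon^2/4$, which we cannot afford, so we prove a version that loses only a constant factor.

Section 5 is the main part of the work. It bounds comatchings in planar graphs by $(1/\varepsilon)^{O(k)}$. The plan comes from the cages of [13]: join the clients to two roots by shortest paths, make the two families of paths disjoint, and count distance profiles to show that the centers assigned to a client lie topologically next to it. Two further ideas are needed.

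- Extracting a cage in [13] costs an exponential factor. We show that two families of shortest paths can be uncrossed at a polynomial cost.
- Kluk et al. handle $k$ centers by Ramsey-type arguments. We remove the centers one at a time instead. If no center can be removed, then one center of a typical client nearly does the work of all $k$, and this contradicts planarity.

We do not use the comatching bounds of [10]. The case $k=1$ of our bound is their result.

Section 6 treats graphs excluding a minor, where we iterate the extraction of cages, and graphs of bounded genus.

## 2 Preliminaries

**Distances.** Graphs are finite and undirected, with positive real edge lengths. The distance to the empty set is $+\infty$. If a shortest path from $x$ to $y$ meets a shortest path from $x'$ to $y'$, then exchanging their suffixes gives
$$\mathrm{dist}(x,y')+\mathrm{dist}(x',y)\le \mathrm{dist}(x,y)+\mathrm{dist}(x',y').\tag{1}$$

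**Pieces.** Let $L$ be a positive integer and $\delta=1/L$. The vertices of a path of length at most $\ell$ can be partitioned into at most $\ell L+1$ subpaths, each shorter than $\delta$. To do so, round their positions on the path down to multiples of $\delta$. We call these subpaths *pieces*.

**Comatchings.** A **$(k,\varepsilon)$-comatching** of *order* $|I|$ is a family $(p_i,X_i)_{i\in I}$ of vertices $p_i$ (clients) and sets $X_i$ of at most $k$ vertices (centers) such that
$$\mathrm{dist}(p_i,X_i)>1+\varepsilon\quad\text{for all }i,\qquad \mathrm{dist}(p_j,X_i)\le1\quad\text{for all }j\ne i.$$
Up to normalization, this is the notion used in [10]. A vertex *covers* a client if their distance is at most $1$. Every subfamily of a comatching is a comatching, and any two of its clients are at distance more than $\varepsilon$.

**VC-dimension.** A ball is a set of the form $\{u:\mathrm{dist}(u,v)\le r\}$.

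**Theorem 4 ([5, 11]; see [10]).** *The balls of an edge-weighted $K_h$-minor-free graph form a set system of VC-dimension at most $h-1$.*

We also use three standard facts about a set system of VC-dimension at most $D\ge1$.

- It has at most $\sum_{i\le D}\binom ni$ traces on any $n$ points (the Sauer–Shelah lemma).
- The unions of at most $k$ of its sets, and hence also their complements, form a system of VC-dimension $O(Dk\log 2k)$ [3].
- If it has a fractional hitting set of weight $\lambda\geq 1$, then it has a hitting set of size $O(D\lambda\log2\lambda)$ [3, 8].

**Planarity.** We need shortest-path separators and the Hanani–Tutte theorem.

**Theorem 5 ([12, 14]).** *Let $G$ be a connected planar graph with non-negative vertex weights and a spanning tree rooted at $a$. There are three tree paths starting at $a$ such that, after removing their vertices, every component has at most half of the total weight.*

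**Theorem 6 ([15, 16]).** *Under every continuous map from $K_{3,3}$ to the plane, some two edges without a common endpoint have intersecting images.*

**Independent sets.** If every vertex of an $n$-vertex digraph has out-degree at most $\Delta$, then the underlying graph is $2\Delta$-degenerate. Hence it has an independent set of size at least $n/(2\Delta+1)$.

## 3 Lower bounds on the sizes of coresets

We construct instances in which no client can be discarded.

### 3.1 The construction

Fix an integer $m\ge2$. We use one of two *base graphs* on $m$ vertices, each with two parameters $w$ and $\kappa$:

- the edgeless graph, with $w=1$ and $\kappa=m-1$;
- the path with edges of unit length, with $w=m$ and $\kappa=2$.

We define graphs $F_{d,\tau}$, each with a distinguished set of vertices called *terminals*.

1. For $d\ge1$, the graph $F_{d,0}$ is the base graph, and all its vertices are terminals.
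2. For $\tau\ge1$, the graph $F_{0,\tau}$ is a single terminal.
3. For $d,\tau\ge1$, start with $F_{d-1,\tau}$. For each of its terminals $y$, add a new copy of $F_{d,\tau-1}$ and join $y$ to every terminal of this copy by an edge of length $w$. The terminals of $F_{d,\tau}$ are the terminals of the added copies.

By Pascal's identity, $F_{d,\tau}$ has $m^{e(d,\tau)}$ terminals, where
$$e(d,\tau)=\binom{d+\tau-1}{\tau}.$$

For $\tau\ge1$, the graph $F_{d,\tau}$ is connected. It is glued along single vertices from graphs of the form "$F_{d',\tau-1}$ plus a vertex adjacent to its terminals". With the edgeless base, it therefore has treewidth at most $\tau$.

With either base, $F_{d,2}$ is planar. Indeed, $F_{d',1}$ is a complete $m$-ary tree, possibly with a path through the children of each node. It can be drawn level by level with the terminals on the bottom line, and the extra vertex can be placed below this line.

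Let $Z$ be the set of terminals of $F_{d,\tau}$. A ball with center $x$ and integer radius $r\ge 0$ is *admissible* if
$$r\le \mathrm{dist}(x,Z)+w\qquad\text{and}\qquad r\le(d+1)w.$$

**Lemma 7.** *For every terminal $z$ of $F_{d,\tau}$, there are at most $\kappa\cdot e(d,\tau)$ admissible balls whose union meets $Z$ exactly in $Z-\{z\}$.*

*Proof.* For $F_{0,\tau}$ no balls are needed. In the edgeless base graph, take balls of radius $0$ at the other terminals. In the path, cover each of the two sides of $z$ by a ball centered at the corresponding end.

Let $d,\tau\ge1$, and let $z$ lie in the copy $F'$ of $F_{d,\tau-1}$ attached to $y$. Take the balls given by induction for $y$ in $F_{d-1,\tau}$, and increase their radii by $w$. The distance from a vertex $x$ of $F_{d-1,\tau}$ to any terminal of the copy attached to $y'$ is $\mathrm{dist}(x,y')+w$. So the enlarged balls are admissible, and they contain exactly the terminals outside $F'$.

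Next, take the balls given by induction for $z$ in $F'$. Let $x$ and $r$ be the center and radius of one of them. A path from $x$ that leaves $F'$ passes through a terminal of $F'$ and then through $y$. By admissibility it has length at least $r$ on reaching $y$, which is not a terminal of $F_{d,\tau}$. So the ball contains the same terminals in $F_{d,\tau}$ as in $F'$, and it remains admissible.

In total we used at most $\kappa(e(d-1,\tau)+e(d,\tau-1))=\kappa\cdot e(d,\tau)$ balls. $\square$

**Lemma 8.** *Let $d,\tau\ge1$. Suppose that $\kappa\cdot e(d,\tau)\le k$ and $(d+1)w+2<1/\varepsilon$. Then one can attach pendant vertices to $F_{d,\tau}$ so that the only $\varepsilon$-coreset of $Z$ for $k$-center is $Z$ itself.*

*Proof.* Put $R=(d+1)w+1$. For each ball in Lemma 7, with center $x$ and radius $r$, attach a new vertex to $x$ by an edge of length $R-r$. Each terminal $z$ now has a set $X_z$ of at most $k$ new vertices that is within distance $R$ of all other terminals. Since all lengths are integers, $\mathrm{dist}(z,X_z)\ge R+1$. If $z\notin Q$, then
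$$\mathrm{cost}(Q,X_z)\le R<(1-\varepsilon)(R+1)\le(1-\varepsilon)\,\mathrm{cost}(Z,X_z).\qquad\square$$

### 3.2 Choice of the parameters

*Proof of Theorem 3(2).* Take the edgeless base, $d=\lfloor1/(2\varepsilon)\rfloor$, $e=e(d,\tau)$ and $m=1+\lfloor k/e\rfloor$. We have
$$(4\varepsilon)^{-\tau}/\tau!\le e\le d^\tau\le\varepsilon^{-\tau}/2,$$
so $m\ge2k\varepsilon^\tau\geq 2$. Lemma 8 applies and gives the lower bound $m^e$. $\square$

*Proof of Theorem 2(2).* For $k\ge\varepsilon^{-2}$, use the previous construction with $\tau=2$. For $k=1$, take a cycle with $2\lceil1/\varepsilon\rceil-2$ unit edges, and let all vertices be clients. Each client is needed for the center antipodal to it.

Let $2\le k\le\varepsilon^{-2}$. Put $d=\max\{1,\lfloor\sqrt k/2\rfloor\}$ and $e=e(d,2)$. Then $d\le1/(2\varepsilon)$ and $k/16\le e\le k/2$. Lemma 8 applies to the edgeless base with $m=2$. It also applies to the path with $m=\lfloor1/(4d\varepsilon)\rfloor$, provided that this number is at least $2$. Hence some planar instance requires size at least
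$$\max\Big\{2,\Big\lfloor\frac1{4\varepsilon\sqrt k}\Big\rfloor\Big\}^{k/16}=\Big(\frac{2}{k\varepsilon^2}\Big)^{\Omega(k)}.\qquad\square$$

## 4 From comatchings to coresets

The following lemma uses the linear programming argument of Kluk et al. [10].

**Lemma 9.** *Let $G$ be a connected $K_h$-minor-free graph. Suppose that, under every scaling of the edge lengths, all $(k,\varepsilon/3)$-comatchings in $G$ have order at most $N$, where $N\geq 1$. Then every $P\subseteq V(G)$ has an $\varepsilon$-coreset for $k$-center of size*
$$O\big(hk\log(2k)\cdot\varepsilon^{-1}\log(2/\varepsilon)\cdot N\log(2N)\big).$$

*Proof.* We may assume that $|P|>k$, so the optimal cost $\mathrm{opt}$ is positive. Pick one client from each cluster of an optimal solution. Every client is within distance $2\,\mathrm{opt}$ of a picked one. So these at most $k$ clients take care of all sets $X$ of cost at least $2\,\mathrm{opt}/\varepsilon$.

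Put $\gamma=\varepsilon/3$. Consider the thresholds $\rho=(1+\gamma)^\ell\,\mathrm{opt}$ with integer $\ell\ge-2$ and $\rho\le2\,\mathrm{opt}/\varepsilon$. There are $O(\varepsilon^{-1}\log(2/\varepsilon))$ of them. For each remaining set $X$, some threshold satisfies
$$(1+\gamma)\rho<\mathrm{cost}(P,X)\le(1+\gamma)^2\rho,$$
and then $\rho\ge(1-\varepsilon)\,\mathrm{cost}(P,X)$.

Fix $\rho$. Let $\mathcal X$ be the family of non-empty sets of at most $k$ centers whose cost exceeds $(1+\gamma)\rho$. We may assume that $\mathcal X\neq\varnothing$. It suffices to find a small hitting set for the sets
$$F_X=\{p\in P:\mathrm{dist}(p,X)>\rho\},\qquad X\in\mathcal X.$$
Let $\lambda$ be the minimum weight of a fractional hitting set. By duality, there is a probability distribution on $\mathcal X$ under which every client belongs to $F_X$ with probability at most $1/\lambda$.

Sample $n=\lfloor\lambda/2\rfloor$ sets $X_1,\dots,X_n$ independently, and let $p_i$ be a client furthest from $X_i$. The expected number of ordered pairs $i\ne j$ with $p_j\in F_{X_i}$ is at most $n^2/\lambda\le n/2$. Fix an outcome with at most $n/2$ such pairs, and delete one index from each. After dividing all lengths by $\rho$, the remaining indices form a $(k,\gamma)$-comatching. Hence $n/2\le N$ and $\lambda<4N+2$.

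By Theorem 4, the sets $F_X$ form a system of VC-dimension $O(hk\log2k)$. So they have a hitting set of size $O(hk\log(2k)\cdot N\log(2N))$. Taking the union over all thresholds finishes the proof. $\square$

## 5 Upper bound on the orders of comatchings in planar graphs

In this section we prove the following theorem.

**Theorem 10.** *Let $k\ge1$, $0<\varepsilon<1$ and $L=\lceil100/\varepsilon\rceil$. Every $(k,\varepsilon)$-comatching in a planar graph has order at most $L^{108k}$.*

In Subsection 5.1 we fix a root and set up an induction on $k$. Subsection 5.2 shows that a few short paths cannot separate many clients from their own centers. Subsection 5.3 contains the uncrossing lemma. We combine these tools in Subsection 5.4 to find a dominant center, and we reach a contradiction in Subsection 5.5.

Throughout, $\delta=1/L$, so $L\ge100$ and $100\delta\le\varepsilon$. We do not optimize the constants.

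### 5.1 Rooted comatchings

Take a $(k,\varepsilon)$-comatching of order $N\ge2$ in a planar graph $G$. One of its centers, call it $a$, covers at least $(N-1)/k$ clients. So for some $\alpha\le1$, at least $(N-1)/(kL)$ clients satisfy
$$\alpha-\delta\le\mathrm{dist}(a,p_i)\le\alpha.\tag{2}$$

Keep only these indices. Delete all vertices at distance more than $2$ from $a$, both from $G$ and from the sets $X_i$. Distances from $a$ do not change, no distance decreases, and every path of length at most $1$ ending at a kept client survives. So we still have a comatching.

We fix the resulting graph $G$, the vertex $a$ and the number $\alpha$. A comatching in $G$ is **rooted** if all its clients satisfy (2). Let $M_j$ be the maximum order of a rooted $(j,\varepsilon)$-comatching. Note that $M_j\ge M_0=1$.

**Lemma 11.** *For every $k\ge1$, we have $M_k\le L^{106}M_{k-1}$.*

This gives $N\le1+kL\cdot L^{106k}\le L^{108k}$, and hence Theorem 10.

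The rest of the section proves Lemma 11. We fix a rooted $(k,\varepsilon)$-comatching $(p_i,X_i)_{i\in I}$ and write $M=M_{k-1}$. For each $i$ we fix a shortest path $T_i$ from $a$ to $p_i$.

### 5.2 Confined indices

For a non-empty set $Z$ of vertices, the **profile** of a vertex $p$ on $Z$ is the set
$$\{(z,\ell)\in Z\times\{0,1,\dots,2L\}:\ \mathrm{dist}(p,z)\le\ell\delta\}.$$
The next lemma takes the place of the Noose Profile Lemma of [13]. Counting profiles through VC-dimension is a known technique; see [9, 11].

**Lemma 12.** *In any planar graph, there are at most $(|Z|(2L+1))^4$ profiles on $Z$. Moreover, suppose that $p$ and $p'$ have the same profile, that $\mathrm{dist}(y,Z)\le\delta$, and that $\mathrm{dist}(y,p)\le1+\delta$. Then $\mathrm{dist}(y,p')\le\mathrm{dist}(y,p)+3\delta$.*

*Proof.* For each pair $(z,\ell)$, attach a new vertex to $z$ by an edge of length $3-\ell\delta$. The profile of $p$ is the trace on the new vertices of the ball of radius $3$ around $p$. The graph remains planar, so Theorem 4 and the Sauer–Shelah lemma give the bound.

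For the second part, take $z\in Z$ within distance $\delta$ of $y$. Then $\mathrm{dist}(z,p)\le2$, so $\mathrm{dist}(z,p')\le\mathrm{dist}(z,p)+\delta$. The triangle inequality finishes the proof. $\square$

A **fence** is the vertex set of a union of at most $400$ paths in $G$, each of length at most $2$. Let $S$ be a fence, and let $Z$ contain one vertex from each piece of these paths. Then $|Z|(2L+1)\le400(2L+1)^2\le L^4$. So the profiles of the clients on $Z$ partition $I$ into at most $L^{16}$ sets, which we call **$S$-classes**.

**Corollary 13.** *If $i$ and $j$ belong to the same $S$-class, then no path of length at most $1+\delta$ from $X_i$ to $p_j$ meets $S$.*

*Proof.* Otherwise, Lemma 12 applied at a vertex of $S$ on this path gives $\mathrm{dist}(X_i,p_i)\le1+4\delta$. $\square$

An index $i$ is **$S$-confined** if $X_i\cup\{p_i\}$ is contained in a single component of $G-S$. The next lemma is the only place where the definition of $M$ is used.

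**Lemma 14.** *For every fence $S$, at most $L^{17}M$ indices are not $S$-confined.*

*Proof.* It suffices to show that each $S$-class contains at most $4M$ such indices. We may assume that the class has at least two members. By Corollary 13, none of its clients lies in $S$.

For each index $i$ of the class that is not $S$-confined, choose $x_i\in X_i$ outside the component of $G-S$ containing $p_i$. Color the components of $G-S$ red or blue, independently and uniformly. Let $J$ consist of those indices $i$ for which $p_i$ is in a red component and $x_i$ is not. Each index under consideration belongs to $J$ with probability at least $1/4$.

By Corollary 13, if $i,j\in J$, then $x_i$ does not cover $p_j$. Thus $(p_i,X_i-\{x_i\})_{i\in J}$ is a rooted $(k-1,\varepsilon)$-comatching, and $|J|\le M$. Taking expectations gives the claim. $\square$

We will also need to put different clients into different components.

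**Lemma 15.** *For every $J\subseteq I$ there is a union $S_0$ of at most $360$ paths, each of length at most $2$, such that every component of $G-S_0$ contains at most $|J|/64$ of the clients indexed by $J$.*

*Proof.* We proceed in six rounds, so that after round $r$ every component contains at most $|J|/2^r$ of these clients. At the start of round $r$, at most $2^r-1$ components exceed this bound. For each of them, apply Theorem 5 to a shortest-path tree of $G$ rooted at $a$, with unit weights on those clients indexed by $J$ that lie in the component. In total we use at most $3(1+3+7+15+31+63)=360$ paths. $\square$

### 5.3 Uncrossing two families of shortest paths

We now add a second root $b$ and join it to centers. The new paths may cross the paths $T_i$ many times, as in a quasi-cage of [13]. We show that almost all crossings disappear on a polynomial fraction of the indices. Planarity is not used in this subsection.

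**Lemma 16 (Uncrossing Lemma).** *Let $b$ be a client, $J\subseteq I$ and $0<\eta<1$. For each $i\in J$, let $x_i\in X_i$ cover $b$, and let $W_i$ be a shortest path from $b$ to $x_i$. Then:*

1. *$W_i$ and $T_i$ are disjoint for every $i\in J$;*
2. *there is $J'\subseteq J$ with $|J'|\ge\eta^2|J|/L^8$ such that $W_i$ meets $T_j$ for at most $\eta|J'|^2$ pairs $(i,j)\in J'\times J'$.*

*Proof.* By (2), every vertex $z$ satisfies
$$\mathrm{dist}(a,z)+\mathrm{dist}(b,z)\ge\alpha-\delta.\tag{3}$$
If $z$ lay on both $W_i$ and $T_i$, we would get
$$\mathrm{dist}(x_i,p_i)\le(1-\mathrm{dist}(b,z))+(\alpha-\mathrm{dist}(a,z))\le1+\delta.$$
This proves the first part.

For the second part, let $n=|J|\geq 1$ and
$$\theta=\frac{\eta n}{4L(L+1)}.$$
Call a vertex *$T$-heavy* if $T_j$ passes within distance $\delta$ of it for at least $\theta$ indices $j\in J$. Define *$W$-heavy* vertices in the same way. The vertex $a$ is $T$-heavy and the vertex $b$ is $W$-heavy.

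Let $u_i$ be the last $T$-heavy vertex of $T_i$, and let $w_i$ be the last $W$-heavy vertex of $W_i$. Put $\sigma_i=\mathrm{dist}(a,u_i)$ and $\omega_i=\mathrm{dist}(b,w_i)$. Call $i$ *deep* if $\sigma_i+\omega_i\ge\alpha-2\delta$, and *shallow* otherwise. The lemma follows from the next two claims.

**Claim 16.1.** *If at least $n/2$ indices are shallow, then a suitable $J'$ exists.*

*Proof of Claim.* Choose a set $J'$ of at least $n/(2L)$ shallow indices whose values $\sigma_i$ differ by at most $\delta$. Let $i,j\in J'$, and let $z$ lie on both $W_i$ and $T_j$. If $z$ were both $T$-heavy and $W$-heavy, then
$$\mathrm{dist}(a,z)+\mathrm{dist}(b,z)\le\sigma_j+\omega_i\le\sigma_i+\delta+\omega_i<\alpha-\delta,$$
contrary to (3).

Fix $i$. If a piece of $W_i$ contains a vertex that is not $T$-heavy, then $T_j$ meets this piece for fewer than $\theta$ indices $j$. So for at most $(L+1)\theta$ indices $j$, the path $T_j$ meets $W_i$ in a vertex that is not $T$-heavy. Symmetrically, for fixed $j$, there are at most $(L+1)\theta$ indices $i$ for which $W_i$ meets $T_j$ in a vertex that is not $W$-heavy. The number of intersecting pairs is therefore at most
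$$2(L+1)\theta\,|J'|=\frac{\eta n}{2L}|J'|\le\eta|J'|^2.\qquad\lrcorner$$

**Claim 16.2.** *If at least $n/2$ indices are deep, then a suitable $J'$ exists.*

*Proof of Claim.* Take a maximal set of $T$-heavy vertices at pairwise distances greater than $3\delta$. Each piece of a path $T_j$ is within distance $\delta$ of at most one of them. By double counting, the set has at most $(L+1)n/\theta$ elements. By maximality, every $u_i$ is within distance $3\delta$ of it. The same argument applies to the $W$-heavy vertices and the vertices $w_i$.

Hence there is a set $J'$ of at least
$$\frac n2\Big(\frac{\theta}{(L+1)n}\Big)^2\ge\frac{\eta^2n}{512L^6}\ge\frac{\eta^2n}{L^8}$$
deep indices such that $\mathrm{dist}(u_i,u_j)\le6\delta$ and $\mathrm{dist}(w_i,w_j)\le6\delta$ for all $i,j\in J'$. In particular, $|\sigma_i-\sigma_j|\le6\delta$ and $|\omega_i-\omega_j|\le6\delta$.

We show that $J'$ has no intersecting pairs at all. Suppose that $z$ lies on both $W_i$ and $T_j$, where $i,j\in J'$.

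*Case 1: $z$ lies on $T_j$ between $a$ and $u_j$.* Follow the route $x_i,z,u_j,u_i,p_i$. By (3),
$$\mathrm{dist}(x_i,p_i)\le(1-\mathrm{dist}(b,z))+(\sigma_j-\mathrm{dist}(a,z))+6\delta+(\alpha-\sigma_i)\le1+13\delta.$$

*Case 2: $z$ lies on $W_i$ between $b$ and $w_i$.* Follow the route $x_j,w_j,w_i,z,p_j$. By (3),
$$\mathrm{dist}(x_j,p_j)\le(1-\omega_j)+6\delta+(\omega_i-\mathrm{dist}(b,z))+(\alpha-\mathrm{dist}(a,z))\le1+13\delta.$$

*Case 3: $z$ lies after $u_j$ on $T_j$ and after $w_i$ on $W_i$.* Add the lengths of the two routes above. Together, they traverse once the parts of $W_i,W_j,T_i,T_j$ that follow $w_i,w_j,u_i,u_j$, respectively. They also make two jumps of length at most $6\delta$. Since $i$ and $j$ are deep,
$$\mathrm{dist}(x_i,p_i)+\mathrm{dist}(x_j,p_j)\le(1-\omega_i)+(1-\omega_j)+(\alpha-\sigma_i)+(\alpha-\sigma_j)+12\delta\le2+16\delta.$$

In each case, some client is within distance $1+\varepsilon$ of one of its own centers. This is a contradiction. $\lrcorner$

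One of the two claims always applies, so the proof is complete. $\square$

### 5.4 Dominant centers

Different clients may be covered by different members of $X_i$. We show that, for most $i$, the member closest to one client nearly covers another given client as well.

**Lemma 17.** *Let $b$ and $b'$ be clients, and let $J\subseteq I$ satisfy $p_i\notin\{b,b'\}$ for all $i\in J$. For $i\in J$, let $x_i$ be a member of $X_i$ closest to $b$. Suppose that the numbers $\mathrm{dist}(x_i,b)$ differ by at most $\delta$. Then fewer than $L^{78}M$ indices $i\in J$ satisfy $\mathrm{dist}(x_i,b')>1+\delta$.*

*Proof.* Suppose not. After shrinking $J$, we may assume that all its indices satisfy the inequality and that $|J|\ge L^{78}M$. For $i\in J$, choose $y_i\in X_i$ covering $b'$. Let $W_i$ be a shortest path from $b$ to $x_i$, and let $W'_i$ be a shortest path from $b'$ to $y_i$.

For all $i,j\in J$, including $i=j$, the paths $W_j$ and $W'_i$ are disjoint. Otherwise, (1) and the choice of $x_i$ would give
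$$\mathrm{dist}(x_j,b')+\mathrm{dist}(y_i,b)\le\mathrm{dist}(x_j,b)+1\le\mathrm{dist}(x_i,b)+\delta+1\le\mathrm{dist}(y_i,b)+\delta+1,$$
and so $\mathrm{dist}(x_j,b')\le1+\delta$.

Apply Lemma 16 to the paths $W_i$ with $\eta=L^{-21}$. We get $J_1\subseteq J$ with $|J_1|\ge|J|/L^{50}$. Apply it again to the paths $W'_i$ for $i\in J_1$, with $\eta=1/L$. We get $J_2\subseteq J_1$ with
$$|J_2|\ge|J_1|/L^{10}\ge L^{18}M.$$
Note that $L^{-21}|J_1|^2\le|J_2|^2/L$. So for a uniformly random pair $(i,j)\in J_2\times J_2$, each of the paths $W_i$ and $W'_i$ meets $T_j$ with probability at most $1/L$.

Let $S_0$ be given by Lemma 15 for $J_2$. Choose $i_1,i_2,i_3\in J_2$ independently and uniformly. For $r\in\{1,2,3\}$, let $S_r$ be the fence formed by $S_0$ and the six paths $T_{i_q},W_{i_q},W'_{i_q}$ with $q\ne r$. We require that:

- no two of $p_{i_1},p_{i_2},p_{i_3}$ lie in the same component of $G-S_0$;
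- for $r\ne q$, neither $W_{i_r}$ nor $W'_{i_r}$ meets $T_{i_q}$;
- each $i_r$ is $S_r$-confined.

The first two requirements fail with probability at most $3/64$ and $12/L$, respectively. Since $S_r$ is independent of $i_r$, Lemma 14 shows that the third fails with probability at most $3/L$. So we can fix a triple satisfying all three.

Let $D_r$ be the component of $G-S_r$ containing $X_{i_r}\cup\{p_{i_r}\}$. The sets $D_1,D_2,D_3$ are disjoint, because they lie in different components of $G-S_0$. None of them contains $a$, $b$ or $b'$, since these vertices belong to every $S_r$.

Let $A$ be the union, over $r$, of the maximal prefixes of $T_{i_r}$ that avoid $D_r$. Then $A$ is connected, disjoint from $D_1,D_2,D_3$, and adjacent to each of them. Define $B$ and $B'$ in the same way from the paths $W_{i_r}$ and $W'_{i_r}$. We showed above that $B$ and $B'$ are disjoint. Both are disjoint from $A$, by the second requirement and Lemma 16(1).

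Thus $A,B,B'$ and $D_1,D_2,D_3$ form a model of $K_{3,3}$ in a planar graph, a contradiction. $\square$

### 5.5 Conclusion of the proof of Lemma 11

Suppose that $|I|>L^{106}M$. Fix one index, call it $0$, and put $b=p_0$. For every other index $i$, let $x_i$ be a member of $X_i$ closest to $b$, and let $W_i$ be a shortest path from $b$ to $x_i$.

At least $(|I|-1)/L^{17}$ of these indices lie in one $V(T_0)$-class and have values $\mathrm{dist}(x_i,b)$ differing by at most $\delta$. Apply Lemma 16 to them with $\eta=1/L$. We obtain a set $J$ with $|J|\ge L^{79}M$. Let $S_0$ be given by Lemma 15 for $J$.

Choose $i,j\in J$ independently and uniformly. We require the following conditions, both as stated and with $i$ and $j$ exchanged:

- (a) $p_i$ and $p_j$ do not lie in the same component of $G-S_0$;
- (b) $W_i$ and $T_j$ are disjoint;
- (c) $i$ is confined with respect to the fence formed by $S_0$, $T_0$, $T_j$ and $W_j$;
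- (d) $\mathrm{dist}(x_i,p_j)\le1+\delta$.

Condition (a) fails with probability at most $1/64$. Each of (b) and (c) fails with probability at most $1/L$, by Lemmas 16 and 14. For (d), fix $j$ and apply Lemma 17 to $J-\{j\}$ with $b'=p_j$. Including $i=j$, at most $L^{78}M$ choices of $i$ fail, so the probability is again at most $1/L$.

As $1/64+6/L<1$, a suitable pair exists. Its indices are distinct by (d), and we rename them $1$ and $2$.

By (c), for $r\in\{1,2\}$ there is a path $D_r$ from $x_r$ to $p_r$ avoiding the corresponding fence. Let $R_{12}$ be a shortest path from $x_1$ to $p_2$, and let $R_{21}$ be a shortest path from $x_2$ to $p_1$. The following nine paths define a continuous map from $K_{3,3}$ into a plane drawing of $G$.

| | $b$ | $p_1$ | $p_2$ |
|---|---|---|---|
| $a$ | $T_0$ | $T_1$ | $T_2$ |
| $x_1$ | $W_1$ | $D_1$ | $R_{12}$ |
| $x_2$ | $W_2$ | $R_{21}$ | $D_2$ |

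There are eighteen pairs of paths lying in different rows and different columns. We check that each such pair is disjoint.

- **Seven pairs involve $D_1$ or $D_2$.** By (c), $D_1$ avoids $T_0,T_2,W_2$, and $D_2$ avoids $T_0,T_1,W_1$. By (a), $D_1$ avoids $D_2$.
- **Two further pairs involve $T_0$.** The paths $R_{12}$ and $R_{21}$ avoid $T_0$, by (d) and Corollary 13.
- **Four pairs have the form $T_r,W_q$** with $r,q\in\{1,2\}$. They are disjoint by (b) and Lemma 16(1).
- **The pairs $T_1,R_{12}$ and $T_2,R_{21}$.** If $T_1$ meets $R_{12}$, then (1) gives
$$\mathrm{dist}(x_1,p_1)\le\mathrm{dist}(x_1,p_2)+\mathrm{dist}(a,p_1)-\mathrm{dist}(a,p_2)\le1+2\delta,$$
which is impossible. The other pair is symmetric.
- **The pairs $W_2,R_{12}$ and $W_1,R_{21}$.** If $W_2$ meets $R_{12}$, then (1) gives
$$\mathrm{dist}(x_2,p_2)\le\mathrm{dist}(x_1,p_2)+\mathrm{dist}(x_2,b)-\mathrm{dist}(x_1,b)\le1+2\delta,$$
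which is impossible. The other pair is symmetric.
- **The pair $R_{12},R_{21}$.** If these paths meet, then (1) gives $\mathrm{dist}(x_1,p_1)+\mathrm{dist}(x_2,p_2)\le2+2\delta$, which is impossible.

This contradicts Theorem 6. Lemma 11 and Theorem 10 follow. $\square$

## 6 Upper bounds in other classes of graphs

In Subsection 6.1 we prove a bound polynomial in $k$ for graphs excluding a complete bipartite minor. It also supplies the planar bound for large $k$. Subsection 6.2 treats surfaces, and Subsection 6.3 collects the results.

### 6.1 Minor-free graphs

**Theorem 18.** *Let $t\ge s\ge2$, $k\geq 1$, $0<\varepsilon<1$ and $L=\lceil5/\varepsilon\rceil$. Every $(k,\varepsilon)$-comatching in a $K_{s,t}$-minor-free graph has order less than*
$$\big(10ks^2t(L+1)\big)^{(L+1)^{s-1}}.$$

A cage in [13] is built from two geodesic trees, one of which has internally disjoint paths. The crossings between the trees are removed by a degeneracy argument. We extract $s-1$ weighted analogues of such a tree with disjoint paths, and then use degeneracy in the same way.

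Put $\delta=1/L$, and fix a $(k,\varepsilon)$-comatching in a graph $G$. A subgraph $H$ **carries** a set $I$ of at least two indices if, for all distinct $i,j\in I$, it contains a path of length at most $1$ from $X_i$ to $p_j$.

**Lemma 19.** *Let $K\ge4k$, and let $H$ carry $I$, where $|I|\ge K^{L+1}$. Then there are a set $J\subseteq I$ with $|J|\ge|I|/K^L$ and a vertex $v$ of $H$ with the following properties. Let $C$ be the ball of radius $2\delta$ around $v$ in $H$.*

1. *The graph $H-C$ carries $J$.*
2. *For each $j\in J$, there is a shortest path in $H$ from $v$ to $p_j$ of length at most $1$. We fix one and call it the **leg** of $j$. Its suffix outside $C$ is the **tail** of $j$.*
3. *Every path of length at most $1$ in $H$ meets the tails of at most $2(L+1)|J|/K$ indices of $J$.*

*Proof.* Let $f(\ell)$ be the maximum number of clients indexed by $I$ in a ball of radius $\ell\delta$ in $H$. We have $f(0)=1$ and
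$$f(L)\ge(|I|-1)/k\ge|I|/(2k)\ge K^L.$$
So there is a largest $\ell\in\{1,\dots,L\}$ with $f(\ell)\ge Kf(\ell-1)$, and it satisfies $f(\ell)\ge f(L)/K^{L-1}$.

Put $\rho=\ell\delta$, and let $v$ be the center of a ball attaining $f(\ell)$. Let $J$ consist of the indices $j\in I$ with $\rho-\delta<\mathrm{dist}_H(v,p_j)\le\rho$. Then
$$|J|\ge f(\ell)-f(\ell-1)\ge f(\ell)/2\ge|I|/K^L,$$
and property 2 holds.

Let $i,j\in J$ be distinct. Suppose that a path of length at most $1$ in $H$ from $X_i$ to $p_j$ contains a vertex $z\in C$. Then $\mathrm{dist}_H(z,p_j)>\rho-3\delta$ and $\mathrm{dist}_H(z,p_i)\le\rho+2\delta$. So $\mathrm{dist}_G(X_i,p_i)\le1+5\delta\le1+\varepsilon$, which is impossible. This proves property 1.

Finally, consider a piece of a path in $H$, and let $z$ be one of its vertices. If the tail of $j$ meets the piece, then $\mathrm{dist}_H(z,p_j)\le\delta+(\rho-2\delta)=\rho-\delta$. This happens for at most $f(\ell-1)\le2|J|/K$ indices. Summing over the pieces gives property 3. $\square$

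*Proof of Theorem 18.* Put $K=10ks^2t(L+1)$, and let $K_r=K^{(L+1)^{s-1-r}}$ for $0\le r\le s-1$. Thus $K_{r-1}=K_r^{L+1}$ and $K_{s-1}=K$. Suppose that the comatching has an index set $I_0$ with $|I_0|\ge K_0$.

Let $G_1=G$. For $r=1,\dots,s-1$, apply Lemma 19 to $G_r$ and $I_{r-1}$ with parameter $K_r$. We obtain a set $I_r$, a vertex $v_r$, a ball $C_r$, and legs and tails, which we call $r$-legs and $r$-tails. Put $G_{r+1}=G_r-C_r$. We have
$$|I_r|/K_r\ge|I_{r-1}|/K_{r-1}\ge1,$$
so the size assumption holds at every step. Write $n=|I_{s-1}|$. Then $n\ge K$, and $|I_r|/K_r\le n/K$ for every $r$.

The graph $G_s$ carries $I_{s-1}$. So some center $v_s$ is joined in $G_s$, by paths of length at most $1$, to at least $n/(2k)$ clients indexed by $I_{s-1}$. Let $J$ be the set of their indices, and call these paths $s$-legs.

Define a digraph on $J$. For $j\ne j'$, draw an arc $j\to j'$ if the $r$-leg of $j$ meets the $q$-tail of $j'$ for some $q\le r\le s$ with $q<s$. An $r$-leg lies in $G_r\subseteq G_q$. So by property 3, all out-degrees are at most $2s^2(L+1)n/K$. The digraph therefore has an independent set of size at least
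$$\frac{n/(2k)}{5s^2(L+1)n/K}=t.$$
Let $J^*$ be an independent set of size $t$.

For $j\in J^*$, let $B_j$ be the union of the tails of $j$. Each tail contains $p_j$ by property 1, so $B_j$ is connected. The sets $B_j$ are pairwise disjoint by independence.

No $v_r$ lies in any $B_j$. Indeed, $v_r$ lies on the $r$-leg of another member of $J^*$, so it avoids the $q$-tails of $j$ for $q\le r$. For $q>r$, the $q$-tails avoid $C_r$, which contains $v_r$.

For $1\le r\le s$, let $A_r$ be the union, over $j\in J^*$, of the maximal prefixes of the $r$-leg of $j$ that avoid $B_j$. This set contains $v_r$, is connected, and is adjacent to every $B_j$. We have $A_r\subseteq C_r$ for $r<s$, and $A_s\subseteq V(G_s)$. So the sets $A_r$ are pairwise disjoint.

It remains to check that the prefix taken for $j$ avoids $B_{j'}$ when $j'\ne j$. It avoids the $q$-tails of $j'$ with $q\le r$ by independence. If $r<q<s$, then it lies in $C_r$, which the $q$-tails avoid.

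Hence the sets $A_r$ and $B_j$ form a model of $K_{s,t}$ in $G$, a contradiction. $\square$

### 6.2 Graphs of bounded genus

As in [10], we pass to the plane by cutting the surface along shortest paths.

**Lemma 20.** *Let $g\geq 1$. If all $(k,\varepsilon)$-comatchings in planar graphs have order at most $N_0$, then in graphs of Euler genus at most $g$ they have order $O(kg^4\varepsilon^{-8})\cdot N_0$.*

*Proof.* Let $L=\lceil100/\varepsilon\rceil$ and $\delta=1/L$. Given a comatching of order $N\geq 2$, keep at least $(N-1)/k$ clients covered by one center $a$. As in Subsection 5.1, restrict the graph $G$ to the ball of radius $2$ around $a$. If $G$ is now planar, we are done. Otherwise, after decreasing $g$ if necessary, embed $G$ cellularly in a surface of Euler genus $g$.

Take a shortest-path tree rooted at $a$. By the tree–cotree decomposition [6], there are $g$ non-tree edges that, together with the tree paths from their ends to $a$, form a subgraph $\Gamma$ whose complement in the surface is an open disk.

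Let $G^\circ$ be the plane graph obtained by cutting along $\Gamma$. Its boundary contains two copies of each edge of $\Gamma$. Without the copies of the $g$ non-tree edges, the boundary consists of at most $2g$ paths of total length at most $8g$. These paths have at most $9gL$ pieces. Let $Z$ contain one vertex from each piece.

Clients are at pairwise distances more than $\varepsilon$, so at most $9gL$ of them lie on $\Gamma$. By Lemma 12, the others have $O(g^4L^8)$ profiles on $Z$ in $G^\circ$.

Let $p_i$ and $p_j$ have the same profile. Suppose that a path of length at most $1$ from $X_i$ to $p_j$ in $G$ meets $\Gamma$, and let $y$ be its last vertex on $\Gamma$. The suffix from $y$ lifts to a path in $G^\circ$ starting at a copy $y^\circ$ of $y$. By Lemma 12,
$$\mathrm{dist}_G(y,p_i)\le\mathrm{dist}_{G^\circ}(y^\circ,p_i)\le\mathrm{dist}_{G^\circ}(y^\circ,p_j)+3\delta.$$
So $\mathrm{dist}_G(X_i,p_i)\le1+3\delta$, which is impossible.

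Thus, after dropping the centers on $\Gamma$, the indices with any one profile form a comatching in the planar graph $G-V(\Gamma)$. There are at most $N_0$ of them, and the bound follows. $\square$

### 6.3 Proofs of the upper bounds on coresets

*Proof of Theorem 2(1).* Consider $(k,\varepsilon/3)$-comatchings in planar graphs. If $k\le\varepsilon^{-2}$, then Theorem 10 bounds their order by $(1/\varepsilon)^{O(k)}$. If $k\ge\varepsilon^{-2}$, then Theorem 18 with $s=t=3$ bounds it by $k^{O(\varepsilon^{-2})}$. In both cases the bound is $\nu^{O(\mu)}$.

Lemma 20 extends this to graphs of Euler genus at most $g$. Such graphs exclude $K_h$ as a minor for some $h=O(g+1)$, so Lemma 9 gives the required coreset. $\square$

*Proof of Theorem 3(1).* Contracting $\tau$ edges of a perfect matching in $K_{\tau+1,\tau+1}$ gives $K_{\tau+2}$. So Theorem 18 applies with $s=t=\tau+1$, and Lemma 9 finishes the proof. $\square$

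## 7 Conclusions

We determined the degree of the optimal size of coresets for $k$-center in planar graphs in each of the two parameters. It is $\Theta(k)$ in $1/\varepsilon$, and $\Theta(\varepsilon^{-2})$ in $k$. The same holds on every fixed surface. The degree in $k$ is $\Theta_\tau(\varepsilon^{-\tau})$ for graphs of treewidth at most $\tau$, and $\Theta_h(\varepsilon^{-(h-2)})$ for $K_h$-minor-free graphs.

The following questions remain open.

- For $k=\varepsilon^{-2}$, the optimal size in planar graphs lies between $2^{\Omega(k)}$ and $2^{O(k\log k)}$. Is the lower bound of Theorem 2 tight in this range too?
- What is the exact exponent of $1/\varepsilon$ for a single center in planar graphs? The constant in Theorem 10 is unlikely to be close to it.
- The linear program in Lemma 9 has $|V(G)|^{O(k)}$ constraints. Can coresets of the sizes proved here be computed in time polynomial in the size of the graph and in $k$?

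## References

[1] F. Abbasi, S. Banerjee, J. Byrka, P. Chalermsook, A. Gadekar, K. Khodamoradi, D. Marx, R. Sharma, and J. Spoerhase. Parameterized approximation schemes for clustering with general norm objectives. *FOCS*, 2023.

[2] M. de Berg and L. Theocharous. A coreset for approximate furthest-neighbor queries in a simple polygon. *SoCG*, 2024.

[3] A. Blumer, A. Ehrenfeucht, D. Haussler, and M. K. Warmuth. Learnability and the Vapnik–Chervonenkis dimension. *J. ACM*, 36, 1989.

[4] R. Bourneuf and M. Pilipczuk. Bounding $\varepsilon$-scatter dimension via metric sparsity. *SODA*, 2025.

[5] V. Chepoi, B. Estellon, and Y. Vaxès. Covering planar graphs with a fixed number of balls. *Discrete Comput. Geom.*, 37, 2007.

[6] D. Eppstein. Dynamic generators of topologically embedded graphs. *SODA*, 2003.

[7] M. Grohe, S. Kreutzer, R. Rabinovich, S. Siebertz, and K. Stavropoulos. Coloring and covering nowhere dense graphs. *SIAM J. Discrete Math.*, 32, 2018.

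[8] D. Haussler and E. Welzl. $\varepsilon$-nets and simplex range queries. *Discrete Comput. Geom.*, 2, 1987.

[9] G. Joret and C. Rambaud. Neighborhood complexity of planar graphs. *Combinatorica*, 44, 2024.

[10] K. Kluk, H. Le, W. Nadara, M. Pilipczuk, H. Tierno, and Vinayak. A polynomial coreset for furthest neighbor in planar metrics. arXiv:2603.28100, 2026.

[11] H. Le and C. Wulff-Nilsen. VC set systems in minor-free (di)graphs and applications. *SODA*, 2024.

[12] R. J. Lipton and R. E. Tarjan. A separator theorem for planar graphs. *SIAM J. Appl. Math.*, 36, 1979.

[13] M. Sokołowski. Bounds on half graph orders in powers of sparse graphs. arXiv:2103.06218, 2021.

[14] M. Thorup. Compact oracles for reachability and approximate distances in planar digraphs. *J. ACM*, 51, 2004.

[15] W. T. Tutte. Toward a theory of crossing numbers. *J. Combin. Theory*, 8, 1970.

[16] E. R. van Kampen. Komplexe in euklidischen Räumen. *Abh. Math. Sem. Univ. Hamburg*, 9, 1933.
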